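\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newenvironment{remark}{\begin{rema} \em}{\end{rema}}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}

\begin{document}

\title[The topology of hypersurface singularities in large genus]
{In large genus, numerically Gorenstein surface singularities are often homeomorphic to hypersurface ones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The canonical cycle of an isolated hypersurface singularity in $\C^3$ is integral, that is, its link is \emph{numerically Gorenstein}. Popescu-Pampu showed that this condition characterizes the links of Gorenstein surface singularities, and left open the corresponding problems for hypersurfaces and complete intersections. We solve both problems for a large class of graphs, when the genera of the exceptional curves are large and of comparable size: \emph{being numerically Gorenstein is then the only condition}. The class consists of weighted trees of odd determinant. It contains all the star-shaped ones, and a positive proportion of the weightings of every tree without adjacent nodes. For an arbitrary graph of odd determinant, we prove that \emph{a single hypersurface with the given intersection matrix forces the same conclusion}. The method is to build one equation from the leaves to the root of the tree, and then to change its genera by Kummer covers which preserve the intersection matrix and deform equisingularly to hypersurfaces.
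\end{abstract}

\maketitle

\section{Introduction}

The link of a normal complex surface singularity is encoded by the dual graph of a good resolution, together with the self-intersections and the genera of the exceptional curves. We write $\Gamma$ for the graph weighted by the self-intersections alone, $g$ for the vector of genera and $M(\Gamma,g)$ for the link. As in \cite{P 11}, two singularities are called \emph{homeomorphic} when their oriented links are.

By Mumford \cite{M 61} and Grauert \cite{G 62}, a pair $(\Gamma,g)$ comes from a singularity exactly when $\Gamma$ is negative definite. It is an old problem \emph{to determine the pairs which come from hypersurfaces in $\C^3$} (see Yau \cite{Y 79}, Laufer \cite{L 87} and the introduction of \cite{PS 09}). Such a pair must be \emph{numerically Gorenstein}, which means that its canonical cycle is integral. Popescu-Pampu \cite{P 11} proved that every numerically Gorenstein pair comes from a Gorenstein singularity. His paper ends by recording that the problem is open for hypersurfaces, for complete intersections and for smoothable singularities.

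The results on hypersurfaces known to us either concern singularities of small geometric genus (Laufer \cite{L 77}, Yau \cite{Y 79}), or compute the graphs of special equations (Oka \cite{O 87}, Luengo \cite{Lu 87}, N\'emethi \cite{N 00}). They suggest that hypersurfaces are rare. For instance, an elliptic curve of self-intersection $-e$ is always numerically Gorenstein, but it contracts to a hypersurface only for $e\le 3$ \cite{L 77}, and to a smoothable singularity only for $e \le 9$ \cite{Pi 74}.

Larri\'on and Seade \cite{LS 95} proved that, for a fixed $\Gamma$, infinitely many $g$ are numerically Gorenstein. We show that the picture changes as $g$ grows. Call \emph{node} a vertex of valency at least $3$. Our main result is the following (Theorem \ref{main}):

\smallskip
\emph{Let $\Gamma$ be a negative definite weighted tree of odd determinant, without adjacent nodes. If it has several nodes, assume that those of odd valency have odd self-intersection. Fix $C\ge 1$. Then, for all but finitely many $g$ with $\max g_v\le C\min g_v$, the manifold $M(\Gamma,g)$ is the link of an isolated hypersurface singularity in $\C^3$ if and only if $(\Gamma,g)$ is numerically Gorenstein.}
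\smallskip

For such a tree, \emph{almost all} numerically Gorenstein topological types, in the sense of density, are therefore those of hypersurfaces. In this range hypersurfaces, complete intersections, smoothable Gorenstein singularities and Gorenstein singularities all have the same links. No bound is imposed on the self-intersections, on the valencies or on the number of nodes.

The proof rests on two constructions:

$\bullet$ We realize $\Gamma$ by \emph{one} hypersurface, with no control on the genera. The equation is built from the leaves to the root, each subtree being realized inside a three-dimensional cyclic quotient singularity. The toric computations are those of the resolution of Newton non-degenerate singularities \cite{O 87}. As for superisolated singularities \cite{Lu 87}, part of the graph is produced by special points of an exceptional curve.

$\bullet$ We pass from this hypersurface to \emph{all} large genera. We use Kummer covers which look like $(\theta_1,\theta_2)\mapsto(\theta_1^k,\theta_2^k)$ over each double point of the exceptional divisor, and which therefore keep the intersection matrix. They are complete intersections, and we deform them equisingularly to hypersurfaces. This imitates Teissier's deformation of a monomial curve to a plane branch \cite{T 86}; a similar phenomenon occurs for the splice type singularities of Neumann and Wahl \cite{NW 05}. An elementary sieve shows that all the required genera are reached.

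\medskip
The second construction applies to every graph, with or without cycles. It gives the following dichotomy (Corollary \ref{dicho}):

\smallskip
\emph{Let $\Gamma$ be a negative definite weighted graph of odd determinant. Either no hypersurface singularity has a good resolution with graph $\Gamma$, or the conclusion of the previous statement holds for $\Gamma$.}
\smallskip

We do not solve the problem for all graphs, and we say nothing about small genera.

\medskip
Section \ref{back} fixes notation and states two standard lemmas. In Section \ref{local} we construct the local equations of subtrees. In Section \ref{matrices} we assemble them into a hypersurface with a prescribed intersection matrix. In Section \ref{genera} we change the genera and prove the two statements above.

\section{Background}\label{back}

A \emph{weighted graph} $\Gamma$ is finite, connected and without loops; multiple edges are allowed. We denote by $V$ its set of vertices, by $-e_v$ the weight of $v$ and by $d_v$ its valency. Its intersection matrix $S$ is always assumed negative definite. A resolution is \emph{good} if its exceptional divisor $E=\sum E_v$ has normal crossings and smooth components. It need not be minimal, and a smooth germ counts as an isolated hypersurface singularity.

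For $g\in\N^V$, define the vectors $\chi$ and $a=a(g)$ by:
\begin{equation}\label{adj}
 \chi_v=2g_v-2+d_v, \qquad -Sa=\chi .
\end{equation}
By adjunction, $K+E$ is numerically equivalent to $-\sum a_vE_v$. So $(\Gamma,g)$ is numerically Gorenstein if and only if $a\in\Z^V$. This holds for every Gorenstein singularity (see Durfee \cite{D 78}). The vector $a$ determines $g$.

\begin{definition}
A property holds for \textbf{all large balanced genera} if, for every $C\ge1$, it holds for all but finitely many $g\in\N^V$ such that $\max g_v\le C\min g_v$.
\end{definition}

The numerically Gorenstein genera are the points of $\N^V$ lying in a coset of a subgroup of finite index of $\Z^V$. Hence such a property holds for a subset of density one among them.

Suppose that $\Gamma$ is a tree, and choose a \emph{root} $\rho$ of valency at most $1$. The nodes are then the vertices with at least two children. Let $\Gamma_v$ be the subtree formed by $v$ and its descendants. Starting from the leaves, define:
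\begin{equation}\label{eps}
 \varepsilon_v=e_v-\sum_{w \text{ child of } v}\frac1{\varepsilon_w}.
\end{equation}
If $\delta$ denotes the determinant of $-S$ restricted to a subgraph, then $\varepsilon_v=\delta(\Gamma_v)/\delta(\Gamma_v\setminus v)>0$.

We will use finite determinacy in the following form.

\begin{lemma}\label{det}
Let a finite cyclic group act diagonally on $\C^3$, with coordinates $(t,\eta,\zeta)$. Let $H$ be a semi-invariant germ such that the surface $H=0$ and the curve $H=t=0$ are reduced, and smooth outside $0$. There is an integer $k$ such that, for every $H'\in\m^k$ with the same character as $H$, some equivariant automorphism of $(\C^3,0)$ preserving $t=0$ sends $H=0$ to $H+H'=0$.
\end{lemma}

\noindent{\bf Proof.} The ideal $J=(H,t\partial_tH,\partial_\eta H,\partial_\zeta H)$ contains a power of $\m$. Take $k$ with $\m^{k-1}\subset\m J$. By Nakayama's lemma, $H_s=H+sH'$ defines the same ideal $J$ for all $s$. So, locally in $s$, we have $H'=\alpha_sH_s+\vartheta_s(H_s)$, where $\vartheta_s$ is a vector field tangent to $t=0$ and vanishing at $0$. By averaging we make $\alpha_s$ and $\vartheta_s$ invariant. Then we integrate $-\vartheta_s$. \hfill$\Box$

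\medskip
On a good resolution $Y$, we identify $m\in\Z^V$ with the divisor $\sum m_vE_v$, and we set $\deg m:=-Sm$. This is the vector of degrees of $\O_Y(-m)$ on the curves $E_v$.

\begin{lemma}\label{free}
There is an integer $c_0\ge 1$ such that $\O_Y(-m)$ is generated by its sections whenever all the coordinates of $\deg m$ are at least $c_0$.
\end{lemma}

\noindent{\bf Proof.} Fix $A$ with $\O_Y(-A)$ ample and globally generated. A line bundle whose degree on each $E_v$ is at least $K\cdot E_v$ has vanishing $H^1$ (Laufer \cite{L 72}). So $H^1(\O_Y(A-m))=0$ if $c_0$ is large. Since $H^2$ vanishes on $Y$, the relative form of Castelnuovo--Mumford regularity applies. \hfill$\Box$

\section{Construction of local equations for subtrees}\label{local}

In this section $\Gamma$ is a rooted weighted tree.

We view $\Z^3$, with basis $\mathbf i,\mathbf j,\mathbf k$, as the lattice of weights of the torus with coordinates $T_1,T_2,T_3$. For a primitive vector $f=(x,y,z)$ with $x>0$, let $U(f)$ be the affine toric variety of the cone spanned by $f,\mathbf j,\mathbf k$, and let $D(f)$ be the divisor corresponding to $f$. The formulae
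\[ T_1=t^x,\qquad T_2=t^y\eta,\qquad T_3=t^z\zeta \]
identify $U(f)$ with the quotient of $\C^3$ by the group $\mu_x$ of $x$-th roots of unity, acting by
\[ (t,\eta,\zeta)\mapsto(\omega t,\omega^{-y}\eta,\omega^{-z}\zeta). \]
We call this $\C^3$ the \emph{chart} of $f$. The divisor $D(f)$ is the image of $t=0$, and the action is free where $t\ne0$.

A \emph{pair for $v$} consists of two vectors $f'=(x',y',z')$ and $f=(x,y,z)$ of $\Z^3$ such that $x'=\varepsilon_vx>0$ and such that the integers
\begin{equation}\label{pq}
 p:=x'z-xz',\qquad q:=x'y-xy'
\end{equation}
are positive. In the chart of $f$ we have:
\begin{equation}\label{cross}
 \eta^p\zeta^{-q}=T_1^{\,z'y-y'z}\,T_2^{\,p}\,T_3^{-q}.
\end{equation}
Thus $\eta^p$ and $\zeta^q$ have the same character. The exponent in (\ref{cross}) is the cross product $f\times f'$.

\begin{definition}\label{real}
A pair $(f',f)$ for $v$ is \textbf{realizable} if it is part of a basis of $\Z^3$, and if there is a semi-invariant polynomial $H$ on the chart of $f'$ such that:

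{\rm (R1)} $H(0,\eta,\zeta)=c\eta^p+c'\zeta^q$, with $cc'\ne0$.

{\rm (R2)} The germ at $0$ of $H=0$ is smooth outside $0$, and its quotient $\Sigma\subset U(f')$ has a good resolution with weighted graph $\Gamma_v$. On this resolution, the strict transform of $\Sigma\cap D(f')$ is irreducible, and meets the exceptional divisor transversally at a point lying only on $E_v$.
\end{definition}

No condition is put on the genera. By Weierstrass preparation and Lemma \ref{det}, we may always take $H$ \emph{monic of degree $q$ in $\zeta$}. A \emph{shear}
\[ (x,y,z)\mapsto(x,y+kx,z+lx),\qquad k,l\in\Z, \]
applied to both vectors of a pair, changes neither the group actions on the charts nor $p$ and $q$. So it preserves realizability.

The next proposition attaches a vertex to the subtrees of its children.

\begin{proposition}\label{attach}
Let $(f',f)$ be a pair for $v$, with $f'=df''$, where $d\ge1$ and $(f'',f)$ is part of a basis. Let $G$ be a semi-invariant polynomial on the chart of $f$ such that:

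{\rm (a)} $G=c\eta^p+c'\zeta^q+G'$, where $cc'\neq0$ and every monomial $t^k\eta^i\zeta^j$ of $G'$ satisfies $i/p+j/q<1$.

{\rm (b)} There are distinct points $P_w\in D(f)$, one for each child $w$ of $v$, at which the surface $\{G=0\}/\mu_x$ and its intersection with $D(f)$ are as in {\rm (R2)} for $w$. Away from their preimages, the curve $G=t=0$ is reduced and smooth, and $\mu_x$ acts freely on it.

Then:
\begin{enumerate}
\item If $d=1$, the pair $(f',f)$ is realizable.
\item If $f''=\mathbf i$, some isolated hypersurface singularity in $\C^3$ has a good resolution with weighted graph $\Gamma_v$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} After multiplication by a power of $t$, $G$ becomes an element of $\C[T_1^{\pm1},T_2,T_3]$. Write this element in the chart of $f''$ and divide it by the largest possible power of the first coordinate. We get a semi-invariant polynomial $H$, which defines a surface $\Sigma\subset U(f'')$.

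The monomial $t^k\eta^i\zeta^j$ of the chart of $f$ has weight $k$ for $f$ and weight $(x'k-qi-pj)/x$ for $f'$. By (a), the monomials of $G$ of minimal $f'$-weight are exactly $\eta^p$ and $\zeta^q$, and they also have minimal $f$-weight. In particular $H$ satisfies (R1).

Since $x'f=xf'+q\mathbf j+p\mathbf k$, the vector $f$ is interior to the cone of $U(f'')$. Subdivide this cone along $f$. The exceptional divisor $\overline D$ of the resulting modification is a complete toric surface of Picard number one. It is the union of $D(f)$ and of the curve $L$ along which it meets the strict transform of $D(f'')$. Let $\tilde\Sigma$ be the strict transform of $\Sigma$, and set $E_v=\tilde\Sigma\cap\overline D$. Inside $U(f)$, the surface $\tilde\Sigma$ is $\{G=0\}/\mu_x$.

The monomial $\zeta^q$ has minimal weight for $f''$, $f$ and $\mathbf j$ simultaneously, and so does $\eta^p$ for $f''$, $f$ and $\mathbf k$. Hence $\tilde\Sigma$ avoids the two fixed points of $L$. Along the rest of $L$ the ambient variety is smooth, and the equation of $\tilde\Sigma$ restricts to $c\eta^p\zeta^{-q}+c'=0$. By (\ref{cross}), $\eta^p\zeta^{-q}$ is the $d$-th power of a coordinate on $L$. So $\tilde\Sigma$ meets $L$ transversally at $d$ points. At each of them $\tilde\Sigma$ is smooth, and $E_v$ crosses normally one branch of the strict transform of $\Sigma\cap D(f'')$.

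Together with (b), this shows that $\tilde\Sigma$ is smooth near $E_v$, except possibly at the points $P_w$. Thus the germ of $\Sigma$ is smooth outside the origin. The same holds for $H=0$: this follows from (R1) on the preimage of $D(f'')$, and from the freeness of the action elsewhere. Moreover $E_v$ is unibranch at every point. As any two curves on $\overline D$ meet, $E_v$ is irreducible.

Resolve the points $P_w$ as in (R2). It remains to compute $E_v^2$. The function $T_1$ has order $x$ along $E_v$ and order $x'/d$ along each of the $d$ branches above. The rest of its divisor lies over the points $P_w$. This divisor has zero intersection with each compact curve. By induction from the leaves and (\ref{eps}), the order of $T_1$ along $E_w$ is therefore $x/\varepsilon_w$ for each child $w$ of $v$. Intersecting with $E_v$ gives
\[ xE_v^2+x'+\sum_w x/\varepsilon_w=0, \]
that is, $E_v^2=-e_v$. Both statements follow, as $U(\mathbf i)=\C^3$. \hfill$\Box$

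\medskip
We now produce polynomials $G$, first at the vertices which are not nodes.

\begin{lemma}\label{plain}
Let $v$ have at most one child. Let $f=(x,y,z)$, with $x>0$ and with $y$ and $z$ prime to $x$. If $v$ has a child $w$, assume that $(f,f_w)$ is a realizable pair for $w$. Then every pair $(f',f)$ for $v$ with $p$ and $q$ large enough admits a semi-invariant polynomial $G$ satisfying {\rm (a)} and {\rm (b)}. The bound on $p$ and $q$ is unchanged by shears.
\end{lemma}

\noindent{\bf Proof.} Let $H_w$ be a polynomial realizing $(f,f_w)$; if $v$ has no child, put $H_w=1$. Set
\[ G=H_w+c\eta^p+c'\zeta^q, \]
with $c,c'$ general. If $f_w=(x_w,y_w,z_w)$, then $H_w$ has the character of $\eta^{xz_w-x_wz}$. By (\ref{eps}) we have $x'+x_w=e_vx$, so $p\equiv-x_wz \pmod x$, and $G$ is semi-invariant. If $v$ has no child, then $x'=e_vx$ and $G$ is invariant.

Condition (a) holds for $p,q$ large. By Bertini's theorem, the curve $G=t=0$ is reduced and smooth outside the origin. The group acts freely there, because $y$ and $z$ are prime to $x$. If $v$ has no child, the curve misses the origin. Otherwise we take the origin as $P_w$ and apply Lemma \ref{det}. \hfill$\Box$

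\medskip
At a node, the children are placed at distinct points of the $\zeta$-axis. The group does not act freely on this axis, so the curve must meet it nowhere else. This is why the coordinate $y'$ is imposed in the next lemma.

\begin{lemma}\label{node}
Let $v$ have children $w_0,\dots,w_s$. Let $N\ge 1$ be odd, $x=2^rN$ and $f=(x,1,N)$. Let $f_i=(x_i,y_i,z_i)$ be such that $(f,f_0)$ is a realizable pair for $w_0$ and $((N,1,0),f_i)$ is a realizable pair for $w_i$, for $1\le i\le s$. Set
\[ f'=\Big(\varepsilon_vx,\ e_v-\sum_{i=0}^s y_i,\ z'\Big). \]
For $z'$ negative enough, $(f',f)$ is a pair for $v$ which admits a semi-invariant polynomial $G$ satisfying {\rm (a)} and {\rm (b)}. If $q_i$ denotes the integer $q$ of the $i$-th pair, then:
\begin{equation}\label{sumq}
 q=q_0+2^r(q_1+\dots+q_s).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The number $x'=\varepsilon_vx=e_vx-x_0-2^r(x_1+\dots+x_s)$ is an integer. We have $q_0=x(y_0-1/\varepsilon_{w_0})$ and $q_i=N(y_i-1/\varepsilon_{w_i})$ for $i\ge1$. So the right side of (\ref{sumq}) is
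\[ x\Big(\sum y_i+\varepsilon_v-e_v\Big)=x'-xy'=q. \]
In particular $q>0$, and $p$ is as large as we wish when $z'$ is very negative.

Let $H_i$ realize the $i$-th pair and be monic of degree $q_i$ in $\zeta$. The group $\mu_x$ acts on the chart of $f$ by $(\omega t,\omega^{-1}\eta,\omega^{-N}\zeta)$. Its subgroup $\mu_N$ fixes $\zeta$ and acts exactly as on the chart of $(N,1,0)$. For $i\ge1$, the polynomial $H_i$ is $\mu_N$-invariant, because it contains $\zeta^{q_i}$. Choose $c_1,\dots,c_s\in\C^*$ with distinct $2^r$-th powers. Let $K_i$ be the product of the $2^r$ translates of $H_i(t,\eta,\zeta-c_i)$ under $\mu_x/\mu_N$. Set
\[ G=H_0K_1\cdots K_s+c\eta^p, \]
with $c$ general.

By (\ref{sumq}), the first term has degree $q$ in $\zeta$, with constant leading coefficient. So $G$ is semi-invariant by (\ref{cross}), and (a) holds for $p$ large. Up to a constant,
\[ G(0,0,\zeta)=\zeta^{q_0}\prod_{i\ge1}(\zeta^{2^r}-c_i^{2^r})^{q_i}. \]
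Take for $P_{w_0}$ the image of the origin, and for $P_{w_i}$ that of $(0,0,c_i)$, whose stabilizer is $\mu_N$. Near these points the first term of $G$ is a unit times $H_0$, respectively $H_i(t,\eta,\zeta-c_i)$, and Lemma \ref{det} applies for $p$ large. Outside their orbits, the curve $G=t=0$ lies in $\eta\ne0$. There the action is free, and the curve is reduced and smooth by Bertini's theorem. \hfill$\Box$

\section{The intersection matrices of hypersurface singularities}\label{matrices}

To iterate the previous lemmas, we must choose all the vectors so that each pair is part of a basis. This is where the hypotheses on $\Gamma$ are used.

\begin{definition}
A negative definite weighted tree is \textbf{admissible} if its determinant is odd, no two of its nodes are adjacent, and either it has at most one node, or $e_v$ is odd for each node $v$ of odd valency.
\end{definition}

\begin{remark}
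On a tree without adjacent nodes, admissibility of a negative definite weighting depends only on the weights modulo $2$, and it can always be achieved. Indeed, give odd weights to the nodes. Modulo $2$, the determinant becomes a polynomial of degree at most one in each remaining weight, in which the product of these weights has coefficient $1$. Such a polynomial takes the value $1$. So a positive proportion of the weightings are admissible.
\end{remark}

\begin{theorem}\label{exist}
Every admissible tree is the weighted graph of a good resolution of an isolated hypersurface singularity in $\C^3$.
\end{theorem}

\noindent{\bf Proof.} Write each $\varepsilon_v$ in lowest terms. We first choose the root so that:

\smallskip
$(*)$ \emph{If $v$ is a node such that $e_v$ is even and $\varepsilon_w$ has even denominator for all its children $w$, then $v$ has an odd number of children.}
\smallskip

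If the nodes of odd valency have odd weights, any root will do. Otherwise there is a single node $v$, and $e_v$ is even. Let $\delta_i$ be the determinants of the arms, and $\delta'_i$ those of the arms deprived of their vertex adjacent to $v$. As
\[ \delta(\Gamma)=e_v\prod_i\delta_i-\sum_i\delta_i'\prod_{j\ne i}\delta_j \]
is odd, some $\delta'_i$ is odd. We take the root at the end of another arm. Then $v$ has a child $w$ with $\varepsilon_w=\delta_i/\delta_i'$, and $(*)$ holds.

Next, \emph{a vertex $v$ has at most one child $w$ such that $\varepsilon_w$ has even numerator}. Otherwise two of the subtrees $\Gamma_w$ have even determinant, so each carries a non-zero null vector modulo $2$. Some non-zero combination of these two vectors also satisfies the equation indexed by $v$. It is then a null vector of $S$ modulo $2$, which is impossible.

Let $R$ be the product of the odd primes dividing a numerator or a denominator of some $\varepsilon_v$. Let $N_\rho$ be a large power of $R$. For each child $w$ of a vertex $v$, let $N_w$ be $N_v/\varepsilon_w$ with its power of $2$ removed. All the $N_v$ are then integers having the same prime divisors as $R$. Let $x_v$ be the product of $N_v$ and of the $2$-part of the denominator of $\varepsilon_v$, and set $x'_v=\varepsilon_vx_v$. These integers have the following properties:

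$\bullet$ $x_v$ and $x'_v$ are not both even, and the odd prime divisors of each are those of $R$.

$\bullet$ If $v$ has children, one of them, $w_0$, satisfies $x'_{w_0}=x_v$, and the other ones satisfy $x'_w=N_v$.

\noindent For the second property, take for $w_0$ the child with even numerator, if there is one, and use (\ref{eps}).

Call a pair $(f',f)$ for $v$ \emph{good} if it is realizable and $x=x_v$. We will always choose $z'$ last, as follows. Suppose that $f$ and $y'$ are fixed, with $q>0$, as well as the class of $z'$ modulo $x'$. Subtracting $x'$ from $z'$ adds $xx'$ to $p$. So we may take $z'$ as negative as we wish, and such that $p$ is divisible by no prime which divides $q$ but not $xx'$. The $2\times2$ minors of $(f',f)$ are $p$, $q$ and $y'z-z'y$. Hence, with this choice, $(f',f)$ is part of a basis provided that:
\begin{equation}\label{basis}
 y'z-z'y \text{ is prime to } R, \quad\text{and } q \text{ is odd if } xx' \text{ is even.}
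\end{equation}

We prove two statements by induction, starting from the leaves.

\smallskip
$(A_v)$ \emph{For all $\lambda,\lambda'$ prime to $R$, there is a good pair for $v$ such that $(y',z')\equiv(\lambda,\lambda') \pmod R$ and $y',z'$ are prime to $x'$.}

\smallskip
$(B_v)$ \emph{Suppose that $v$ is not a node. Let $y^0,z^0,\lambda,\lambda'$ be integers such that $y^0$ is prime to $x'_v$ and $\lambda\lambda'(y^0\lambda'-z^0\lambda)$ is prime to $R$. Then there is a good pair for $v$ with}
\[ (y',z')\equiv(y^0,z^0) \pmod {x'},\qquad y\equiv\lambda \pmod R. \]
\emph{If $xx'$ is even, its integer $q$ is odd. Otherwise the parity of $q$ may be prescribed.}

\medskip
$\bullet$ \emph{Suppose that $v$ is not a node.} There is a vector $f=(x_v,y,z)$ satisfying the hypotheses of Lemma \ref{plain}, with $(y,z)\equiv(\lambda,\lambda')\pmod R$. This is clear if $v$ has no child, and it is $(A_w)$ if $w$ is its child. Take $y'\equiv y^0\pmod{x'}$ very negative. If $xx'$ is odd, subtracting $x'$ from $y'$ changes the parity of $q$, which may thus be prescribed. If $x$ is even, then $x'$ and $y$ are odd; if $x'$ is even, then $x$ and $y'$ are odd. In both cases $q$ is odd. Now choose $z'\equiv z^0\pmod{x'}$ as explained above. Then (\ref{basis}) holds, and $(B_v)$ follows from Lemma \ref{plain} and Proposition \ref{attach}.

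To get $(A_v)$, choose odd integers $y^0,z^0$ congruent to $\lambda,\lambda'$ modulo $R$, and apply $(B_v)$ to $(y^0,z^0,\lambda,-\lambda')$.

\medskip
$\bullet$ \emph{Suppose that $v$ is a node}, with children $w_0,\dots,w_s$, where $x'_{w_0}=x_v$. None of them is a node. As $s\ge1$ and $R$ is odd, there are $\lambda_0,\dots,\lambda_s$ prime to $R$ with
\[ \lambda_0+\dots+\lambda_s\equiv e_v-\lambda\pmod R. \]
Apply $(B_{w_i})$ to $(1,N_v,\lambda_i,1)$. After a shear, the first vector of the resulting pair is $(x_v,1,N_v)$ for $i=0$, and $(N_v,1,0)$ for $i\ge1$. The shear changes $y_i$ by a multiple of $x_{w_i}$, so that we still have $y_i\equiv\lambda_i\pmod R$. Lemma \ref{node} applies, and gives $y'\equiv\lambda\pmod R$.

Let us arrange that $q=x'-xy'$ is odd when $xx'$ is even. This is automatic if $x$ is even. If $x'$ is even, then $x=N_v$ is odd and $q=q_0+\dots+q_s$ by (\ref{sumq}). If some $x_{w_i}$ is odd, we prescribe the parity of $q_i$ so as to make $q$ odd. If all the $x_{w_i}$ are even, then all the $q_i$ are odd. Moreover $e_v$ is even, since $e_vx=x'+\sum x_{w_i}$. By $(*)$ the number of children is odd, and so is $q$. In particular, $y'$ is odd whenever $x'$ is even.

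Finally choose $z'$ as explained above, congruent to $\lambda'$ modulo $R$ and prime to $x'$. As $(y,z)\equiv(1,0)\pmod R$, condition (\ref{basis}) holds. So $(A_v)$ follows from Lemma \ref{node} and Proposition \ref{attach}.

\medskip
The induction is complete. The root has at most one child, so, as before, there is a vector $f=(x_\rho,y,z)$ satisfying the hypotheses of Lemma \ref{plain} for $\rho$. As $y$ and $z$ are prime to $x_\rho$, a shear makes them large, positive and prime to each other. Take $f'=x'_\rho\,\mathbf i$. Then $(\mathbf i,f)$ is part of a basis, and $p=x'_\rho z$ and $q=x'_\rho y$ are large. We conclude by Lemma \ref{plain} and the second part of Proposition \ref{attach}. \hfill$\Box$

\section{Extension to all large genera}\label{genera}

In this section $\Gamma$ is an arbitrary negative definite weighted graph. We fix an isolated hypersurface singularity $X=\{F=0\}\subset\C^3$, with a good resolution $Y$ of weighted graph $\Gamma$. Let $a^0\in\Z^V$ be its vector (\ref{adj}).

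We also fix an embedded resolution $W\to\C^3$ of $X$, which is an isomorphism outside the origin, and such that the strict transform $\hat Y$ of $X$ dominates $Y$. To get it, principalize an $\m$-primary ideal whose restriction to $X$ has $Y$ as its blow-up. The morphism $\hat Y\to Y$ is an isomorphism outside a finite subset of $Y$.

Fix an integer $C'\ge1$, and let $\mathcal S$ be the semigroup of those $m\in\Z^V$ such that
\[ 0\le(\deg m)_u\le C'(\deg m)_v \quad\text{for all } u,v\in V. \]
It is finitely generated. If $m\in\mathcal S$ is non-zero, then all the coordinates of $\deg m$ are at least $1$. Moreover those of $m$ are positive and comparable to the norm $|m|$, because $-S^{-1}$ has positive entries. Let $\mathcal A$ be the finite set of sums of at least $c_0$ and at most $2c_0$ non-zero generators of $\mathcal S$. By Lemma \ref{free}, for each $A\in\mathcal A$ we may fix a finite set $\mathcal H_A\subset \m\subset\O_{\C^3,0}$ of functions whose pull-backs generate $\O_Y(-A)$.

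There is a constant $\kappa>0$ such that every large $m\in\mathcal S$ is a sum $A_1+\dots+A_k$ of $k\ge\kappa|m|$ elements of $\mathcal A$. Fix such a decomposition. A \emph{function of type $m$} is a linear combination of products of $k$ factors, the $j$-th one belonging to $\mathcal H_{A_j}$. These products generate $\O_Y(-m)$. So the divisor on $Y$ of a general function of type $m$ is $m+B$, where the curve $B$ is smooth, is transversal to $E$, meets every $E_v$ and avoids any given finite set.

Let $n,n'>1$ be coprime, and set $(n_1,n_2,n_3,n_4)=(n,n,n',n')$. Take large $m_1,\dots,m_4\in\mathcal S$ and general functions $h_i$ of type $m_i$. The corresponding curves $B_i$ are pairwise disjoint. They avoid the double points of $E$ and the points blown up in $\hat Y$. For $\tau\in\C$, define $X_\tau\subset\C^3\times\C^4$ by:
\begin{equation}\label{family}
 F=\tau u_1,\qquad u_i^{n_i}=h_i+\tau u_{i+1}\quad(1\le i\le4),
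\end{equation}
where $u_5:=0$. Then $X_0$ is a Kummer cover of $X$, while $X_1$ is isomorphic to the \emph{hypersurface}
\[ \big(\big((F^{n}-h_1)^{n}-h_2\big)^{n'}-h_3\big)^{n'}=h_4. \]

\begin{proposition}\label{kummer}
Assume that the coordinates of each $m_i$ are prime to $n_i$ and that, whenever $u$ and $v$ are adjacent, $m_{1u}m_{2v}-m_{1v}m_{2u}$ is prime to $n$ and $m_{3u}m_{4v}-m_{3v}m_{4u}$ is prime to $n'$. Then $X_0$ is normal and has a good resolution with weighted graph $\Gamma$, whose vector {\rm (\ref{adj})} is:
\begin{equation}\label{newa}
 nn'a^0+n'(n-1)(m_1+m_2)+n(n'-1)(m_3+m_4).
\end{equation}
\end{proposition}

\noindent{\bf Proof.} The germ $X_0$ is a complete intersection. It is smooth outside the origin, because the $B_i$ are smooth and disjoint. So it is normal. Let $\pi:Y'\to Y$ be the normalized pull-back of $X_0\to X$. It is a Galois cover with group $(\Z/n)^2\times(\Z/n')^2$. The meridian of $E_v$ has monodromy $(m_{1v},\dots,m_{4v})$, and that of $B_i$ has as monodromy the $i$-th basis vector.

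At a point of $E$, take coordinates in which the branch locus lies in the axes, and consider the local monodromy, defined on $\Z^2$. By the hypotheses, its kernel is $nn'\Z\times nn'\Z$ at a double point of $E$, is $nn'\Z\times n_i\Z$ at a point of $B_i$, and is $nn'\Z\times\Z$ elsewhere. So $\pi$ has everywhere the local form $(\theta_1,\theta_2)\mapsto(\theta_1^{k_1},\theta_2^{k_2})$. Therefore $Y'$ is smooth, the reduced preimage $E'_v$ of $E_v$ is smooth, and each double point of $E$ has exactly one preimage.

The stabilizer of a component of $E'_v$ contains the monodromies around the four curves $B_i$, which generate the group. So $E'_v$ is irreducible. As $\pi^*E_v=nn'E'_v$ and $\deg\pi=(nn')^2$, we get $E'_u\cdot E'_v=E_u\cdot E_v$ for all $u,v$. Finally,
\[ K_{Y'}+E'=\pi^*\Big(K_Y+E+\sum_i(1-1/n_i)B_i\Big), \]
and $B_i$ is numerically equivalent to $-m_i$. This gives (\ref{newa}). \hfill$\Box$

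\medskip
It is essential that the constant in the next proposition does not depend on $n$ and $n'$.

\begin{proposition}\label{deform}
There is a constant $c$, depending only on $F$, $Y$, $W$ and the sets $\mathcal A$ and $\mathcal H_A$, with the following property. If $|m_1|\ge c(nn')^2$ and $m_{i+1}>n_{i+1}m_i$ in each coordinate, for $i=1,2,3$, then $X_1$ is an isolated singularity homeomorphic to $X_0$.
\end{proposition}

\noindent{\bf Proof.} Let $\mathcal X$ be the total space of (\ref{family}) over the disc $|\tau|<2$, and let $\tilde{\mathcal X}$ be its strict transform under $W\to\C^3$. We will show that the normalization of $\tilde{\mathcal X}$ is locally a product over the disc.

Let $\varrho$ be the norm on $\C^3$. All the $h_i$ are $O(\varrho^{k})$, with $k\ge\kappa|m_1|$. By descending induction, on $\mathcal X$ we have $u_i=O(\varrho^{k/(n_i\cdots n_4)})$. Therefore:
\begin{equation}\label{small}
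 F=O(\varrho^{\kappa c})\quad\text{on } \mathcal X .
\end{equation}
At a point of $W$ over the origin, let $\xi$ be a reduced local equation of the exceptional divisor. Then $\varrho=O(|\xi|)$ and $F=\beta\varphi$. Here $\beta$ is a monomial in the exceptional coordinates, and $\varphi$ is a unit or a local equation of $\hat Y$. The exponents of $\beta$ are bounded in terms of $F$ and $W$. By (\ref{small}), $\varphi=O(|\xi|^{l})$ on $\tilde{\mathcal X}$, where $l$ is as large as we wish if $c$ is large. In particular, the points of $\tilde{\mathcal X}$ over the origin lie over $\hat Y$.

At a point of $\hat Y$ over the origin, take coordinates $(\xi_1,\xi_2,\varphi)$ on $W$, with $\xi=\xi_1$ or $\xi=\xi_1\xi_2$. For $m\in\Z^V$, let $\xi^m$ denote the monomial which defines the pull-back of the divisor $m$ to $\hat Y$. Each element of $\mathcal H_A$ has the form:
\begin{equation}\label{factor}
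 \xi^A\,\gamma(\xi_1,\xi_2)+\varphi\,\gamma'(\xi_1,\xi_2,\varphi),
\end{equation}
with $\gamma,\gamma'$ holomorphic. As $\mathcal A$ is finite, for $c$ large it is $O(|\xi^A|)$ on $\tilde{\mathcal X}$. Hence $h_i=O(|\xi^{m_i}|)$ there. Since $m_{i+1}>n_{i+1}m_i$, a second descending induction gives $u_i=O(|\xi^{m_i}|^{1/n_i})$.

Now put $\xi_j=\theta_j^{nn'}$ for each exceptional coordinate, let $\theta$ be the product of these $\theta_j$, and write $u_i=\xi^{m_i/n_i}\psi_i$. The $\psi_i$ are bounded. The first equation of (\ref{family}) becomes
\[ \varphi=\tau\,\beta^{-1}\xi^{m_1/n_1}\psi_1. \]
For $c$ large, its right side is divisible by $\theta\xi^A$ for every $A\in\mathcal A$. By (\ref{factor}), the other equations become:
\begin{equation}\label{chart}
 \psi_i^{n_i}=\gamma_i(\xi_1,\xi_2)+\theta\cdot(\text{a holomorphic function}),\qquad 1\le i\le4,
\end{equation}
where $\xi^{m_i}\gamma_i$ is the restriction of $h_i$ to $\hat Y$. The $\gamma_i$ are units, except at a point of some $B_i$. At such a point $\xi=\xi_1$, we may take $\gamma_i=\xi_2$, and the three others are units.

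By the implicit function theorem, (\ref{chart}) defines a smooth threefold, on which $\tau$ and the $\theta_j$ are part of a local coordinate system. Consider its quotient by the group of the covering $\xi_j=\theta_j^{nn'}$. This quotient is normal, is finite over $\tilde{\mathcal X}$, and is isomorphic to it where $\xi\neq0$. So it is the normalization of $\tilde{\mathcal X}$. The group fixes $\tau$ and acts on the $\theta_j$ by characters. Linearizing the stabilizers, we see that the normalization, together with its exceptional divisor, is locally the product of a disc with a toric surface germ endowed with a toric divisor.

The minimal resolutions of these germs therefore form a smooth family of resolutions of the $X_\tau$, whose exceptional divisor is proper over the disc and has relative normal crossings. So each $X_\tau$ is an isolated complete intersection singularity, and its dual graph, with self-intersections and genera, does not depend on $\tau$. \hfill$\Box$

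\medskip
It remains to solve equation (\ref{newa}).

\begin{theorem}\label{stable}
Let $\Gamma$ be the weighted graph of a good resolution of an isolated hypersurface singularity in $\C^3$, with vector $a^0$. For all large balanced genera $g$, if $a(g)\in a^0+2\Z^V$, then $M(\Gamma,g)$ is the link of an isolated hypersurface singularity in $\C^3$.
\end{theorem}

\noindent{\bf Proof.} Fix an integer $C\ge1$, and make the choices of the beginning of this section with $C'=3C$. Let $g$ be large, with $\max g_v\le C\min g_v$ and $a=a(g)\in a^0+2\Z^V$. Then $\max\chi_v\le2C\min\chi_v$, and the coordinates of $a$ and of $\chi$ are positive and comparable to $|a|$. The constants implied below do not depend on $g$.

\medskip
$\bullet$ \emph{Choice of $n$ and $n'$.} Let $L=6+2|V|+|V|^2$ and $\Delta=L!\prod_va_v$. The number $\omega$ of prime divisors of $\Delta$ is $o(\log|a|)$. The polynomial $n(n+2)$ has one root modulo $2$ and two roots modulo each odd prime. By inclusion and exclusion, among $J$ consecutive integers $n$, at least $3^{-\omega}J-3^{\omega}$ are such that $n(n+2)$ is prime to $\Delta$. So there is such an $n$ with
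\begin{equation}\label{sizen}
 L<n\le L+9^\omega+1=|a|^{o(1)}.
\end{equation}
Set $n'=n+2$. Then $n$ and $n'$ are odd and coprime, and their prime divisors exceed $L$.

\medskip
$\bullet$ \emph{Choice of $m_1+m_2$ and $m_3+m_4$.} Let $P=n'(n-1)$ and $Q=n(n'-1)$, so that $Q=P+2$. Let $\sigma_1=n^{-8}$, $\sigma_2=n^{-6}$, $\sigma_3=n^{-4}$, and define $\sigma_4$ by
\[ P(\sigma_1+\sigma_2)+Q(\sigma_3+\sigma_4)=1. \]
As $n\ge7$, we have $\sigma_4\ge n^{-2}/2$, hence $\sigma_{i+1}\ge2n_{i+1}\sigma_i$ for $i=1,2,3$.

The vector $b=(a-nn'a^0)/2$ is integral. For every $k\in\Z^V$, the vectors $\nu=-b+Qk$ and $\nu'=b-Pk$ satisfy:
\begin{equation}\label{solve}
 a=nn'a^0+P\nu+Q\nu'.
\end{equation}
Choose $k$ such that $\nu=(\sigma_1+\sigma_2)a+O(n^2)$. Then $\nu'=(\sigma_3+\sigma_4)a+O(n^2)$. By (\ref{solve}), we have $a\equiv-2\nu\pmod n$ and $a\equiv2\nu'\pmod{n'}$. So the coordinates of $\nu$ are prime to $n$, and those of $\nu'$ are prime to $n'$.

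\medskip
$\bullet$ \emph{Choice of the $m_i$.} Let $\ell$ be a prime dividing $n$. In $(\Z/\ell)^V$, consider the affine hyperplanes $m_v=0$ and $m_v=\nu_v$, for $v\in V$, and $m_u\nu_v=m_v\nu_u$, for $u\ne v$. There are fewer than $\ell$ of them, so they do not cover the space. By the Chinese remainder theorem, there is an integral vector $m_1=\sigma_1a+O(n)$ which avoids them for every such $\ell$. Set $m_2=\nu-m_1$. Define $m_3$ and $m_4$ in the same way from $\nu'$, $n'$ and $\sigma_3$. The hypotheses of Proposition \ref{kummer} hold, and by (\ref{solve}) the vector (\ref{newa}) is $a$.

Moreover $m_i=\sigma_ia+O(n^2)$ and $\deg m_i=\sigma_i\chi+O(n^2)$. By (\ref{sizen}), $|a|$ grows faster than any power of $n$. So, for $g$ large enough, the $m_i$ belong to $\mathcal S$ and satisfy the hypotheses of Proposition \ref{deform}. The hypersurface $X_1$ then has the link $M(\Gamma,g)$. \hfill$\Box$

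\begin{corollary}\label{dicho}
Let $\Gamma$ be a weighted graph of odd determinant, which is that of a good resolution of some isolated hypersurface singularity in $\C^3$. For all large balanced genera $g$, the manifold $M(\Gamma,g)$ is the link of an isolated hypersurface singularity in $\C^3$ if and only if $(\Gamma,g)$ is numerically Gorenstein.
\end{corollary}

\noindent{\bf Proof.} The condition is necessary, because being numerically Gorenstein depends only on the oriented link (Neumann \cite{N 81}). If it holds, then $a-a^0\in\Z^V$, and $S(a-a^0)\in2\Z^V$ by (\ref{adj}). As $S$ is invertible modulo $2$, we get $a\in a^0+2\Z^V$. We conclude by Theorem \ref{stable}. \hfill$\Box$

\medskip
We can now prove the main result.

\begin{theorem}\label{main}
Let $\Gamma$ be an admissible tree. For all large balanced genera $g$, the following are equivalent:
\begin{enumerate}
\item $M(\Gamma,g)$ is the link of an isolated hypersurface singularity in $\C^3$.
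\item It is the link of an isolated complete intersection singularity.
\item It is the link of a smoothable normal Gorenstein singularity.
\item $(\Gamma,g)$ is numerically Gorenstein.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} Each condition implies the next one, for every $g$. The last one implies the first by Theorem \ref{exist} and Corollary \ref{dicho}. \hfill$\Box$

\medskip
For a single exceptional curve, no parity hypothesis is needed.

\begin{corollary}
Fix $e\ge1$. For all sufficiently large $g$, the circle bundle of Euler number $-e$ over the surface of genus $g$ is the link of an isolated hypersurface singularity in $\C^3$ if and only if $e$ divides $2g-2$.
\end{corollary}

\noindent{\bf Proof.} Here $a=(2g-2)/e$. If $e$ is odd, apply Theorem \ref{main}. If $e$ is even, consider the surfaces $T_1^e+T_2^e+T_3^e=0$ and $T_1^{2e}+T_2^{2e}+T_3^e=0$. They are resolved by the blow-ups with weights $(1,1,1)$ and $(1,1,2)$. In both cases the exceptional curve is smooth, with self-intersection $-e$. The values of $a^0$ are $e-3$ and $2e-4$, which have opposite parities. So Theorem \ref{stable} applies to every large integral $a$. \hfill$\Box$

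\begin{remark}
Corollary \ref{dicho} also covers graphs with cycles. For example, a superisolated singularity whose projectivized tangent cone consists of $r$ general lines has as its graph the complete graph on $r$ vertices, all of weight $-r$. The determinant of $-S$ is $(r+1)^{r-1}$, which is odd when $r$ is even.
\end{remark}

We do not know whether the hypotheses defining admissible trees are needed, nor whether there is a negative definite weighted graph which is realized by no hypersurface, whatever the genera. For graphs of odd determinant, Corollary \ref{dicho} shows that the classification in large balanced genus comes down to deciding which graphs are realized at least once.

\begin{thebibliography}{99}

\bibitem{D 78} A. Durfee, \emph{The signature of smoothings of complex surface singularities}, Math. Ann. {\bf 232} (1978), 85--98.

\bibitem{G 62} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. {\bf 146} (1962), 331--368.

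\bibitem{LS 95} F. Larri\'on, J. Seade, \emph{Complex surface singularities from the combinatorial point of view}, Topology Appl. {\bf 66} (1995), 251--265.

\bibitem{L 72} H. B. Laufer, \emph{On rational singularities}, Amer. J. Math. {\bf 94} (1972), 597--608.

\bibitem{L 77} H. B. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. {\bf 99} (1977), 1257--1295.

\bibitem{L 87} H. B. Laufer, \emph{The multiplicity of isolated two-dimensional hypersurface singularities}, Trans. Amer. Math. Soc. {\bf 302} (1987), 489--496.

\bibitem{Lu 87} I. Luengo, \emph{The $\mu$-constant stratum is not smooth}, Invent. Math. {\bf 90} (1987), 139--152.

\bibitem{M 61} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES {\bf 9} (1961), 229--246.

\bibitem{N 00} A. N\'emethi, \emph{Resolution graphs of some surface singularities I (cyclic coverings)}, arXiv:math/0003084.

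\bibitem{N 81} W. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. {\bf 268} (1981), 299--344.

\bibitem{NW 05} W. Neumann, J. Wahl, \emph{Complex surface singularities with integral homology sphere links}, Geom. Topol. {\bf 9} (2005), 757--811.

\bibitem{O 87} M. Oka, \emph{On the resolution of the hypersurface singularities}, Adv. Stud. Pure Math. {\bf 8} (1987), 405--436.

\bibitem{Pi 74} H. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque {\bf 20} (1974).

\bibitem{P 11} P. Popescu-Pampu, \emph{Numerically Gorenstein surface singularities are homeomorphic to Gorenstein ones}, Duke Math. J. {\bf 159} (2011), 539--559.

\bibitem{PS 09} P. Popescu-Pampu, J. Seade, \emph{A finiteness theorem for dual graphs of surface singularities}, Internat. J. Math. {\bf 20} (2009), 1057--1068.

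\bibitem{T 86} B. Teissier, Appendix to O. Zariski, \emph{Le probl\`eme des modules pour les branches planes}, Hermann, Paris, 1986.

\bibitem{Y 79} S. S.-T. Yau, \emph{Hypersurface weighted dual graphs of normal singularities of surfaces}, Amer. J. Math. {\bf 101} (1979), 761--812.

\end{thebibliography}

\end{document}
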